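# A telescoping proof of the Hino–Kumagai trace theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hino and Kumagai proved that the trace of a self-similar Dirichlet space on a self-similar subset is a Besov space. We give a short proof of both halves of their theorem in full generality. Restriction follows from one inequality whose right side telescopes. The extension operator is defined by a one-line recursion. Two examples, not used in the proof, show that the amendment in the authors' errata is necessary and that their hypothesis on harmonic functions cannot be dropped.

## 1. Introduction

### Known results

Let $(\mathcal E,\mathcal F)$ be a self-similar Dirichlet form on a self-similar set $K$, and let $L\subset K$ be self-similar. Jonsson [Jo] identified $\mathcal F|_L$ when $L$ is a side of the Sierpiński gasket. Hino and Kumagai [HK, Theorems 2.5 and 2.6] proved $\mathcal F|_L=\hat\Lambda^\beta_{2,2}(L)$ in an axiomatic setting that includes Sierpiński carpets in every dimension.

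Their errata [HK′] amend one hypothesis, (B4), and we prove the theorem as amended. The two versions agree when the symmetry group $\mathfrak G$ below is trivial. Appendix A shows that the unamended statement is false in general.

Later proofs cover other classes of sets.

- Cao and Qiu [CQ] treat cell boundaries in planar carpets.
- Cao and Chen [CC1] treat generalized carpets, with a different proof of energy decay near the boundary.
- Malý [Ma] and Cao and Chen [CC2] treat boundaries of uniform domains satisfying a Poincaré inequality.

These results do not contain the theorem of [HK], where $K\setminus L$ need not even be connected. It is disconnected in their Pentakun–Koch curve example. As far as I know, the original proof is the only one in full generality.

### What is new

The proof occupies Sections 3 and 4 and uses no result of [HK]. It replaces the main constructions there as follows.

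| In [HK] | Here |
|---|---|
| Finite-dimensional spaces of local minimizers (Lemmas 3.4, 3.5) | A Poincaré inequality (Step 1) |
| A discrete characterization of the Besov norm, by martingales and Hardy's inequality (Lemma 3.1) | A mean–variance identity (Step 2) |
| An oriented graph of cells and a case analysis, giving geometric decay of energy (Proposition 3.8) | One inequality that treats all cells alike (Step 3) |
| A convergent expansion into harmonic pieces and a second Hardy inequality | A telescoping sum (Step 4) |
| Annular Whitney regions, normalized partitions of unity and finiteness of their overlap patterns (§3.3) | Successive overwriting (Section 4) |

The extension also needs less: an energy bound for cutoff functions replaces the finite-type condition (C1).

From [HK] and [Hi] I keep two ideas: combining (B4) with compactness of harmonic functions, and using orthogonality of harmonic replacements. Appendix B shows that the hypothesis on harmonic functions must enter any proof. Step 3 is a variant of Ehrling's lemma [Eh]. The extension is of Whitney type, and its weights are the products familiar from [Ru, Theorem 2.13].

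## 2. Setting and statement

We write $a\lesssim b$ for $a\le Cb$, where $C$ depends only on the setting.

Let $F_i$, for $i$ in a finite set $W$, be similitudes of ratio $1/\alpha<1$ of a complete separable metric space $(X,d)$. Let $S,I\subset W$ have cardinalities $N>N_I$. Their attractors are $K$ (assumed connected) and $L$, with uniform self-similar probability measures $\mu$ and $\nu$.

For a word $w\in W^n$, put $F_w=F_{w_1}\circ\cdots\circ F_{w_n}$, $K_w=F_w(K)$ and $L_w=F_w(L)$. We call $K_w$ an *$n$-cell*. For sets of words, $K_A=\bigcup_{w\in A}K_w$, and $AB$ denotes concatenation.

Let $\mathfrak G$ be a group of isometries of $K$. Assume that each map $F_i$ ($i\in W$) and $\Psi\circ F_i$ ($\Psi\in\mathfrak G$, $i\in S$) has the form $F_j\circ\Psi'$ with $j\in S$ and $\Psi'\in\mathfrak G$. Moving isometries to the right, letter by letter, gives
$$F_w=F_{\Phi(w)}\circ\Psi_w,\qquad \Phi(w)\in S^{|w|},\quad \Psi_w\in\mathfrak G,$$
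where $\Phi$ respects prefixes. In particular $L\subset K$.

For $w\in W^n$, let $\mathcal N_k(w)$ be the set of $v\in W^n$ reached from $w$ in at most $k$ steps between intersecting $n$-cells. Fix $M\ge1$. For $v,w\in I^n$, write $v\leftrightarrow w$ if $v\in\mathcal N_M(w)$.

Let $(\mathcal E,\mathcal F)$ be a strongly local regular Dirichlet form on $L^2(K,\mu)$, with $\|f\|_{\mathcal F}^2=\mathcal E(f)+\|f\|_{L^2(\mu)}^2$. We keep the labels of [HK].

### Standing hypotheses

- **(A1)** The numbers $\#(\mathcal N_1(u)\cap S^n)$, $u\in S^n$, are uniformly bounded, and $\#(\mathcal N_M(w)\cap I^n)\le C_0$ for $w\in I^n$.
- **(A2)** For some $k_1>0$, if $v,w\in I^n$ and $d(L_v,L_w)<k_1\alpha^{-n}$, then $v\leftrightarrow w$.
- **(A3)** Two $n$-cells at distance less than $k_1\alpha^{-n}$ intersect.
- **(A4)** $\mu(K_u)=N^{-n}$ for $u\in S^n$, and $\nu(L_w)=N_I^{-n}$ for $w\in I^n$.
- **(A5)** For some $\rho>0$, every $f\in\mathcal F$ has $f\circ F_i\in\mathcal F$ for $i\in S$, and $\mathcal E(f)=\rho\sum_{i\in S}\mathcal E(f\circ F_i)$.
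- **(A6)** $(\mathcal E,\mathcal F)$ is $\mathfrak G$-invariant.
- **(A7)** $\rho N_I>1$.
- **(A8)** $\nu$ charges no set of zero capacity, and $\tau f:=\tilde f|_L$ is bounded from $\mathcal F$ to $L^2(\nu)$. Here $\tilde f$ is a quasi-continuous version of $f$.

In [HK], (A4) is first phrased as "almost every point has finitely many addresses", and (A8) as $\nu\lesssim\mathrm{Cap}$ on compact sets. As noted there, these give the forms above by [Ki, Theorem 1.4.5] and [BA, Theorem 3.1].

By (A4), distinct words of $S^n$ give cells with null intersection, and $\mu|_{K_u}=N^{-n}(F_u)_*\mu$. The same holds for $\nu$ and the sets $L_w$. The group $\mathfrak G$ permutes the $n$-cells for every $n$, so it preserves $\mu$. For $w\in I^n$ we have $\tau(f\circ F_w)=(\tau f)\circ F_w$, by density of $\mathcal F\cap C(K)$.

We also have a packing bound.

**(P)** For fixed $R$, a ball of radius $R\alpha^{-n}$ meets boundedly many of the sets $L_w$ ($w\in I^n$) and $K_u$ ($u\in S^n$).

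Indeed, a ball of radius $k_1\alpha^{-j}$ centred in $L$ has $\nu$-measure at most $C_0N_I^{-j}$. For large $n$, the sets $L_w$ in question lie in one such ball, with $n-j$ depending only on $R$. Now compare measures. The argument for $K$ is the same.

### Hypotheses for restriction

For $A\subset W^n$ put $\mathcal E_A(f)=\rho^n\sum_{w\in A}\mathcal E(f\circ F_w)$, and write $\mathcal E_u=\mathcal E_{\{u\}}$. We are given domains $\mathcal F_A$ with
$$\mathcal F|_{K_A}\subset\mathcal F_A\subset\{f\in L^2(K_A): f\circ F_w\in\mathcal F\text{ for all }w\in A\},$$
complete for the norm $(\mathcal E_A(f)+\|f\|^2_{L^2(K_A)})^{1/2}$. Two sets $A,B$ have the *same type* if there are a homeomorphism $F:K_A\to K_B$ and a bijection $\chi:A\to B$ with $F\circ F_w=F_{\chi(w)}$ and $\mathcal F_B\circ F=\mathcal F_A$.

- **(B1)** $\mathcal F$ embeds compactly in $L^2(\mu)$, and $\mathcal E$ vanishes exactly on constants.
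- **(B2)** There is $\hat I$ with $I\subset\hat I\subset W$ such that the sets $A(w)=\mathcal N_M(w)\cap\hat I^n$ ($w\in I^n$, $n\ge0$) have finitely many types, and $\mathcal E_{A(w)}$ vanishes only on the constants of $\mathcal F_{A(w)}$. Each word lies in at most $C_1$ sets $A(w)$, and $\Phi$ is at most $C_2$-to-one on each $\hat I^n$.

Put
$$J_n=\Phi(\hat I^n),\qquad R_n=\{z\in S^n:K_z=\Psi(K_w)\text{ for some }\Psi\in\mathfrak G,\ w\in\hat I^n\}.$$
For $g\in L^2(\nu)$ and $w\in I^n$, let $g_w=\int g\circ F_w\,d\nu$, the mean of $g$ on $L_w$. For $A\subset S^n$ let
$$Z(A)=\{f\in\mathcal F:f=0\text{ on }K_{S^n\setminus A}\},\qquad Z'(A)=\{f\in Z(A):(\tau f)_w=0\text{ for all }w\in I^n\}.$$
Let $\mathcal H(A)\subset\mathcal H'(A)$ be their $\mathcal E$-orthogonal complements in $\mathcal F$.

- **(B3)** There are integers $l_0,p\ge0$, a constant $C_3$, sets $D(u)$ for $u\in\bigcup_nJ_{n+p}$, and a finite set $\Xi$ of such words with sets $v\in D^\sharp(v)\subset D(v)$ for $v\in\Xi$, such that:
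  - **(1a)** $u\in D(u)\subset\mathcal N_{l_0}(u)\cap J_nS^p$ for $u\in J_{n+p}$.
  - **(1b)** If $h\in\mathcal H'(D(u))$ has mean zero on $K_{D(u)}$ and $\mathcal E_{D(u)}(h)\le\rho^{|u|}$, then $h\circ F_u$ belongs to
  $$\mathcal C:=\{h'\circ F_v:\ v\in\Xi,\ h'\in\mathcal H'(D^\sharp(v)),\ \|h'\|_{\mathcal F_{D^\sharp(v)}}\le C_3\}.$$
  - **(2)** For $v\in\Xi$, the map $h\mapsto h\circ F_v$ is compact from $\mathcal H(D^\sharp(v))|_{K_{D^\sharp(v)}}\subset\mathcal F_{D^\sharp(v)}$ to $\mathcal F$.
- **(B4)** If $f\in\mathcal F$ and $\mathcal E_{S^m\setminus R_m}(f)=0$ for every $m$, then $f$ is constant.

### Hypothesis for extension

- **(C)** For each $n$ and $w\in I^n$ there is $\varphi_w\in\mathcal F\cap C(K)$ with $0\le\varphi_w\le1$ and $\mathcal E(\varphi_w)\lesssim\rho^n$. It equals $1$ on every $n$-cell meeting $K_w$, and is supported within distance $C\alpha^{-n}$ of $L_w$.

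Conditions (C1) and (C2) of [HK] imply (C). Take $\varphi_\emptyset=1$, and otherwise take the function called $\varphi_w^{(n)}$ there. Condition (C1) supplies it as a cell-by-cell copy of one of finitely many cutoff functions. It equals $1$ on $K_{\mathcal N_2(w)}$ and vanishes off $K_{\mathcal N_3(w)}$, and its pullbacks $\varphi_w\circ F_z$, $z\in S^{n+1}$, lie in a fixed finite subset of $\mathcal F$. Condition (C2) says that $\varphi_w\in\mathcal F\cap C(K)$. By (A1), boundedly many pullbacks are nonzero, so (A5) gives the energy bound.

I have omitted some assumptions of [HK] that the proof does not need: connectedness of $I$ under $\leftrightarrow$, the converse implications in (A2) and (A3), compatibility of types with $L$, and the conditions $\#\hat I<N$, $\mathcal F_A=\mathcal F_{AS^n}$ and $D(u)\ne S^{|u|}$.

### The theorem

Define $\beta>0$ by $\alpha^{2\beta}=\rho N_I$. This is the exponent $d_w/2-(\dim K-\dim L)/2$ of [HK]. The Besov space $\Lambda=\Lambda^\beta_{2,2}(L)$ is defined by the norm $\|g\|_{L^2(\nu)}+(\sum_{n\ge0}a_n(g)^2)^{1/2}$, where
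$$a_n(g)^2=\rho^nN_I^{2n}\iint_{d(x,y)<c\alpha^{-n}}|g(x)-g(y)|^2\,d\nu(x)\,d\nu(y).$$
All $c>0$ give equivalent norms, since multiplying $c$ by $\alpha$ amounts to shifting $n$. Let $\hat\Lambda$ be the closure of $\Lambda\cap C(L)$ in $\Lambda$.

**Theorem (Hino–Kumagai).** *Assume (A1)–(A8).*

1. *Under (B1)–(B4), $\tau$ is a bounded operator from $\mathcal F$ to $\hat\Lambda$.*
2. *Under (C), there is a bounded linear map $\xi:\hat\Lambda\to\mathcal F$ with $\tau\xi=\mathrm{id}$ and $\xi(\Lambda\cap C(L))\subset\mathcal F\cap C(K)$.*

## 3. Proof of restriction

Let $T_n=\mathcal E_{J_n}$, the energy in the $n$-th layer around $L$. Observe that
$$uz\in J_{k+m},\ |u|=k\quad\Longrightarrow\quad u\in J_k,\ z\in R_m.\tag{1}$$
Indeed, write $uz=\Phi(ww')$ with $w\in\hat I^k$ and $w'\in\hat I^m$. Then $u=\Phi(w)$ and $K_z=\Psi_w(K_{w'})$.

So the layers decrease, and $T_n-T_{n+b}=\mathcal E_{J_nS^b\setminus J_{n+b}}$ is a quadratic form between $0$ and $\mathcal E$. It also follows that (B3)(1a) persists when $p$ is increased. By (A7), we may therefore assume $C_0(\rho N_I)^{-p}\le\frac12$.

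For $g\in L^2(\nu)$ put
$$\delta_{v,w}(g)=\iint|g(F_vx)-g(F_wy)|^2\,d\nu(x)\,d\nu(y),\qquad B_n(g)=\rho^n\sum_{\substack{v,w\in I^n\\ v\leftrightarrow w}}\delta_{v,w}(g).$$
With $c=k_1$, (A2) gives $a_n(g)^2\le B_n(g)$. It suffices to prove
$$\sum_{n\ge0}B_n(\tau f)\lesssim\mathcal E(f).\tag{2}$$
Then $\tau:\mathcal F\to\Lambda$ is bounded by (A8), and its range lies in $\hat\Lambda$ because $\mathcal F\cap C(K)$ is dense in $\mathcal F$.

**Step 1.** *For all $f\in\mathcal F$ and $n\ge0$,*
$$B_n(\tau f)\lesssim T_n(f).\tag{3}$$

Let $w\in I^n$ and $A=A(w)$. Applying (B1) in each cell shows that $\mathcal F_A$ embeds compactly in $L^2(K_A)$. Hence the closed form $\mathcal E_A$ has a spectral gap above its kernel, the constants:
$$\min_{t\in\mathbb R}\sum_{z\in A}\|f\circ F_z-t\|_{\mathcal F}^2\le C\sum_{z\in A}\mathcal E(f\circ F_z),\qquad f\in\mathcal F_A.$$
The best constant depends only on the type of $A$, so it is uniformly bounded. Since $\delta_{v,w}$ ignores additive constants, (A8) gives $\rho^n\delta_{v,w}(\tau f)\lesssim\mathcal E_{A(w)}(f)$ for $v\leftrightarrow w$. Now sum over $v$ and $w$. By (A6), the right sides add up to at most $C_0C_1C_2T_n(f)$.

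**Step 2.** *If $g,g'\in L^2(\nu)$ have the same mean on every $L_y$, $y\in I^{n+p}$, then*
$$B_n(g)\le B_n(g')+\tfrac12B_{n+p}(g).\tag{4}$$

The variance of $g$ on $L_y$ is $\frac12\delta_{y,y}(g)$. So for $y,z\in I^{n+p}$,
$$\delta_{y,z}(g)=(g_y-g_z)^2+\tfrac12\delta_{y,y}(g)+\tfrac12\delta_{z,z}(g).$$
The first term equals $(g'_y-g'_z)^2\le\delta_{y,z}(g')$. For $v,w\in I^n$, the form $\delta_{v,w}$ is the average of $\delta_{y,z}$ over $y\in vI^p$ and $z\in wI^p$. Averaging and then summing over $v\leftrightarrow w$ gives
$$B_n(g)\le B_n(g')+C_0\rho^nN_I^{-p}\sum_{y\in I^{n+p}}\delta_{y,y}(g).$$
The last term is at most $C_0(\rho N_I)^{-p}B_{n+p}(g)$, which proves (4).

**Step 3.** *For each $\varepsilon>0$ there is $m\ge1$ such that, for all $u\in\bigcup_nJ_{n+p}$ and $h\in\mathcal H'(D(u))$,*
$$\mathcal E_u(h)\le\varepsilon\,\mathcal E_{D(u)}(h)+m\,\mathcal E_{u(S^m\setminus R_m)}(h).\tag{5}$$

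The space $Z'(A)$ has finite codimension in $Z(A)$, so $\mathcal H(A)$ has finite codimension in $\mathcal H'(A)$. A bounded operator that is compact on a subspace of finite codimension is compact. Thus (B3)(2) shows that $\overline{\mathcal C}$ is compact in $\mathcal F$.

Consider the open sets
$$\{g\in\mathcal F:\ \mathcal E(g)<\varepsilon+m\,\mathcal E_{S^m\setminus R_m}(g)\},\qquad m\ge1.$$
They increase with $m$ because $R_{m+1}\subset R_mS$, and they cover $\mathcal F$ by (B4). So one of them contains $\mathcal C$.

If $\mathcal E_{D(u)}(h)=0$, then (5) is trivial. Otherwise, subtract a constant and rescale so that $h$ has mean zero on $K_{D(u)}$ and $\mathcal E_{D(u)}(h)=\rho^{|u|}$. Then $g=h\circ F_u$ lies in $\mathcal C$. Multiplying its inequality by $\rho^{|u|}$ gives (5).

**Step 4.** *Telescoping.*

By (A1) and (B3)(1a), each word lies in at most $\kappa$ of the sets $D(u)$, for some constant $\kappa$. Take $m$ from Step 3 with $\varepsilon=1/(2\kappa)$, and put $b=p+m$.

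The spaces $Z_n=Z'(J_nS^p)$ are closed and decrease with $n$. Their elements $\phi$ satisfy $\int\tau\phi\,d\nu=0$, so by (B1) and (A8) they are Hilbert spaces under $\mathcal E$. Fix $f\in\mathcal F$, let $f_n$ be its $\mathcal E$-orthogonal projection onto $Z_n$, and set
$$h_n=f-f_n,\qquad \Theta_n=T_n(f)+\mathcal E(f_n)\in[0,2\mathcal E(f)].$$

For $u\in J_{n+p}$ we have $D(u)\subset J_nS^p$, so $h_n\in\mathcal H'(D(u))$. Summing (5) over these $u$ and using (1),
$$T_{n+p}(h_n)\le\tfrac12T_n(h_n)+m\,(T_{n+p}-T_{n+b})(h_n).$$
Add $(T_n-T_{n+p})(h_n)$ to both sides and absorb $\frac12T_n(h_n)$. This gives
$$T_n(h_n)\le2m\,(T_n-T_{n+b})(h_n).$$
The function $f_{n+b}$ vanishes on the cells counted by $T_n-T_{n+b}$. On those cells, therefore, $h_n=f-(f_n-f_{n+b})$. By Pythagoras, $\mathcal E(f_n-f_{n+b})=\mathcal E(f_n)-\mathcal E(f_{n+b})$. Hence
$$T_n(h_n)\le4m\big[(T_n-T_{n+b})(f)+\mathcal E(f_n-f_{n+b})\big]=4m\,(\Theta_n-\Theta_{n+b}).\tag{6}$$

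Since $f_n\in Z_n$, (4) applies to $g=\tau f$ and $g'=\tau h_n$. Bounding $B_n(\tau h_n)$ by (3) and (6) and rearranging, we obtain
$$\boxed{\,B_n(\tau f)\le\big[B_{n+p}(\tau f)-B_n(\tau f)\big]+C\,\big[\Theta_n-\Theta_{n+b}\big].\,}$$
Both brackets telescope. Every partial sum in (2) is therefore at most
$$p\sup_nB_n(\tau f)+2Cb\,\mathcal E(f),$$
which is $\lesssim\mathcal E(f)$ by (3). ∎

## 4. Proof of extension

Let $g\in\Lambda\cap C(L)$. Order the words of $\bigcup_nI^n$ by length, breaking ties in a fixed way. Start from the constant function $g_\emptyset$, and for each word $w$ in turn make the replacement
$$G\ \longmapsto\ (1-\varphi_w)\,G+\varphi_w\,g_w.$$
Let $G_n\in\mathcal F\cap C(K)$ be the result after all words of length at most $n$. It is linear in $g$. At each point it is a convex combination of the numbers $g_v$, in which $g_v$ has weight at most $\varphi_v$.

Where $\varphi_w=1$, step $w$ erases everything before it. So if $|w|\le n$, then on $\{\varphi_w=1\}$,
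$$G_n-g_w=\sum_{v>w}(g_v-g_w)\,\varphi_v\prod_{v'>v}(1-\varphi_{v'}),\tag{7}$$
where $v$ and $v'$ have length at most $n$.

Call $v$ *active* on a cell if $\varphi_v$ is not identically zero there. On that cell, inactive words can be deleted from (7). Call a $k$-cell *near* if its distance from $L$ is less than $k_1\alpha^{-k}$, and *far* otherwise. By (A3) and (C), there are constants $C$ and $l$ such that:

- **(a)** On a near $k$-cell, $\varphi_w=1$ for some $w\in I^k$. For every active $v\ge w$, all of $L_v$ lies within $C\alpha^{-k}$ of the cell.
- **(b)** On a far $k$-cell, no word longer than $k+l$ is active.

**Convergence.** Let $\omega$ be the modulus of continuity of $g$. On a near $k$-cell, (7) and (a) give $|G_n-g_w|\le\omega(C'\alpha^{-k})$ for all $n\ge k$. The same bound holds for $|g-g_w|$ at the points of $L$ in that cell. On a far $k$-cell, $G_n$ is independent of $n\ge k+l$. Since $k$ is arbitrary, $G_n$ converges uniformly to a function $\xi g\in C(K)$, and $\xi g=g$ on $L$.

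**The $L^2$ bound.** By (P), $\int\varphi_v\,d\mu\lesssim N^{-|v|}$. Convexity gives
$$\int G_n^2\,d\mu\le\sum_vg_v^2\int\varphi_v\,d\mu\lesssim\sum_{k\ge0}(N_I/N)^k\|g\|^2_{L^2(\nu)}\lesssim\|g\|_{L^2(\nu)}^2.$$

**The energy bound.** Fix $n\ge1$. Starting from $K$, keep subdividing near cells of level less than $n$. By (A5), $\mathcal E(G_n)$ is the sum of $\mathcal E_u(G_n)$ over the final cells $K_u$.

A final cell of level $k$ has a near parent, and either it is far or $k=n$. Apply (7) on this cell, with the word $w\in I^{k-1}$ that (a) gives for the parent. By (a) and (b), the word $w$ and all active words in (7) have lengths in $[k-1,k+l]$, and their pieces of $L$ lie in
$$U_u=\{x\in L:d(x,K_u)\le C''\alpha^{-k}\}.$$
By (P), there are boundedly many such words.

For $[0,1]$-valued functions in $\mathcal F$ we have $\mathcal E(\varphi\psi)^{1/2}\le\mathcal E(\varphi)^{1/2}+\mathcal E(\psi)^{1/2}$ [FOT, Theorem 1.4.2]. Hence each weight in (7) has energy $\lesssim\rho^k$ on $K_u$. Applying Jensen's inequality to each coefficient $g_v-g_w$ gives
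$$\mathcal E_u(G_n)\lesssim\rho^kN_I^{2k}\iint_{U_u\times U_u}|g(x)-g(y)|^2\,d\nu(x)\,d\nu(y).$$
The sets $U_u$, $u\in S^k$, have diameter $\lesssim\alpha^{-k}$, and they have bounded overlap by (P). Taking $c$ large in the definition of $a_k$, we get $\mathcal E(G_n)\lesssim\sum_ka_k(g)^2$.

**Conclusion.** A closed form is lower semicontinuous on $L^2$. Hence $\xi g\in\mathcal F$ and $\|\xi g\|_{\mathcal F}\lesssim\|g\|_\Lambda$. So $\xi$ extends by continuity to $\hat\Lambda$, and the identity $\tau\xi=\mathrm{id}$ persists by (A8). ∎

This completes the proof of the theorem.

## Appendix A. The amendment of (B4) is necessary

As first printed, (B4) had $J_m$ in place of $R_m$. The errata change it to repair a step of the proof. The following example satisfies the printed hypotheses, including those omitted in Section 2, but restriction fails.

**The form.** Let $V\subset[0,1]^2$ be the Vicsek set, with uniform measure $\eta$. It is generated by the homotheties $s_1,\dots,s_5$ of ratio $1/3$ fixing $(0,0)$, $(1,0)$, $(1,1)$, $(0,1)$ and the centre.

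Its standard form $(e,\mathcal D)$ is regular, strongly local and invariant under the quarter turn $r$. It vanishes only on constants and satisfies $e(u)=3\sum_i e(u\circ s_i)$. The domain $\mathcal D$ embeds compactly in $C(V)$, and a continuous $u$ lies in $\mathcal D$ exactly when every $u\circ s_i$ does [Ki, Chapter 3].

Let $K=V\times V$, with the maximum metric and the 25 maps $s_i\times s_j$. Take the product form (cf. [St])
$$\mathcal E(f)=\int e(f(\cdot,y))\,d\eta(y)+\int e(f(x,\cdot))\,d\eta(x),$$
on the $L^2$ functions for which it is finite. Products of eigenfunctions of $e$ diagonalize it, which gives regularity and (B1). Strong locality and (A5), with $\rho=3/5$, hold section by section. So does (A6), with $\mathfrak G=\{\mathrm{id}\times r^k\}$.

**The subset.** Let $I=\hat I$ consist of the 15 maps
$$s_i\times t,\qquad i\in\{1,3,5\},\quad t\in\{s_5,\ s_1,\ s_1r,\ s_1r^2,\ s_1r^3\}.$$
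Put $W=S\cup I$ and $M=1$. Let $\ell$ be the diagonal from $(0,0)$ to $(1,1)$, and let $V'=V\cap[0,\frac12]^2$.

Since $V=\bigcup_k r^kV'$ and $V'=s_5V'\cup s_1V$, we have $L=\ell\times V'$. The measure $\nu$ is normalized length times $4\eta|_{V'}$. Moreover
$$K_{J_n}=\ell_n\times(V'\cup s_5^nV),$$
where $\ell_n$ is the union of the $n$-cells of $V$ along $\ell$. Each cell comes from at most four words of $I^n$, one for each rotation.

**The remaining conditions (A).** Cells occupy grid cubes and contain their corners. With the multiplicity bound, this gives (A1)–(A4). The central 1-cell meets all the others, so $I$ is connected. We have $\rho N_I=9>1$. Condition (A8) follows from
$$\int f^2d\nu\le4\int\sup_xf(x,y)^2\,d\eta(y)\lesssim\|f\|^2_{\mathcal F},\qquad f\in\mathcal F\cap C(K).$$

**Condition (B2).** Let $\mathcal F_A$ consist of the functions that lie in $\mathcal F$ cell by cell and have continuous versions on almost every horizontal and vertical section of $K_A$. This space is complete and is unchanged by subdividing $A$. Each $K_{A(w)}$ is a product of two connected unions of cells, so zero energy on it forces constancy. Up to homothety, there are finitely many configurations of maps $\{F_z:z\in A(w)\}$. This gives (B2).

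**Condition (B3).** Take $p=l_0=2$, $D(u)=\mathcal N_2(u)\cap S^{|u|}$ and $D^\sharp(u)=\mathcal N_1(u)\cap S^{|u|}$. An $(n+1)$-cell meeting $K_{J_{n+1}}$ lies in $K_{J_n}$, as one sees in each factor. Using this twice gives (1a).

Let $\Xi$ represent the finitely many homothety classes of configurations formed by $K_u$, the cells of $D(u)$ and the pieces $L_z$, $z\in I^{|u|}$, in those cells. Cutoffs $\chi_1(x)\chi_2(y)$ with $\chi_i\in\mathcal D$ are multipliers of $\mathcal F$, because $\mathcal D$ is a Banach algebra.

Given $h$ as in (1b), transplant it to the representative $K_{D(v)}$. Multiply it by such a cutoff, equal to $1$ on $K_{D^\sharp(v)}$ and to $0$ on the cells outside $D(v)$. The result lies in $\mathcal H'(D^\sharp(v))$, since test functions transplant back into $Z'(D(u))$. The Poincaré inequality on $K_{D(v)}$ bounds its norm. This gives (1b).

For (2), write $K_{D^\sharp(v)}=U_1\times U_2$. Take a product cutoff $\chi$ equal to $1$ on $K_v$ and to $0$ on the cells outside $D^\sharp(v)$. The Leibniz rule gives
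$$e(\chi_iu)\le e(u,\chi_i^2u)+e(\chi_i)\sup_{U_i}u^2.$$
Apply this to the sections of $h\in\mathcal H(D^\sharp(v))$, and use $\mathcal E(h,\chi^2h)=0$:
$$\mathcal E_v(h)\le\mathcal E(\chi h)\lesssim\int_{U_2}\sup_{U_1}h(\cdot,y)^2\,d\eta(y)+\int_{U_1}\sup_{U_2}h(x,\cdot)^2\,d\eta(x).$$
Since $\mathcal D\subset C(V)$ is compact, the right side is at most $\varepsilon\,\mathcal E_{D^\sharp(v)}(h)+C_\varepsilon\|h\|^2_{L^2(U_1\times U_2)}$ for every $\varepsilon>0$. With (B1), this gives (2).

**The printed (B4).** Suppose $\mathcal E_{S^m\setminus J_m}(f)=0$ for all $m$. Then $f$ is constant on $V\times s_3V$. It is also constant on $Q\times V$ for every $n$ and every $n$-cell $Q$ of $V$ not contained in $\ell_n$. These last sets cover almost all of $K$, and each meets $V\times s_3V$ in positive measure. So $f$ is constant.

**Restriction fails.** Let $u\in\mathcal D$ be harmonic with corner values $0,\frac12,1,\frac12$, so that $u(t,t)=t$. For $f(x,y)=u(x)$ and $c>1$,
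$$a_n(\tau f)^2\ge\rho^n\sum_{w\in I^n}\delta_{w,w}(\tau f)=\Big(\frac35\Big)^n15^n\,\frac{9^{-n}}6=\frac16.$$
Thus $f\in\mathcal F$ but $\tau f\notin\Lambda$.

## Appendix B. Condition (B3) cannot be dropped

Let $K=[0,1]$ and $F_i(x)=(x+i)/3$. Take $W=S=\{0,1,2\}$, $I=\hat I=\{0,1\}$, $M=1$ and $\mathfrak G$ trivial. Let $\mathsf C$ be the middle-thirds Cantor set, and let $\mathsf H$ be Hausdorff measure of dimension $\log2/\log3$, with $\mathsf H(\mathsf C)=1$.

For $u\in S^n$, put $k(u)=\lceil\frac32\log_2(n+1)\rceil$ if $u\in I^n$, and $k(u)=2n$ otherwise. Set
$$E=\bigcup_uF_uF_2^{k(u)}(\mathsf C),\qquad\sigma=\mathsf H|_E.$$
The measure $\sigma$ is finite, since $\sum_u2^{-|u|-k(u)}<\infty$. It has no atoms and has full support. Deleting the first letter of $u$ does not increase $k(u)$, so $F_i^{-1}(E\cap K_i)\subset E$.

Let $\mathcal F$ consist of the functions $f(x)=a+\int_0^x\phi\,d\sigma$ with $\phi\in L^2(\sigma)$, and put $\mathcal E(f)=\int\phi^2d\sigma$. This is the usual $H^1$ form in the coordinate $s(x)=\sigma([0,x])$. It is therefore regular and strongly local, and it satisfies (A8) and (B1). The inclusion above gives (A5) with $\rho=2$, and the other conditions (A) are immediate.

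Let $\mathcal F_A$ consist of the continuous $f$ on $K_A$ with $f\circ F_w\in\mathcal F$ for every cell $K_w\subset K_A$. Then (B2) holds, because $A(w)$ is a pair of adjacent intervals for $w\ne\emptyset$. Comparing ternary digits shows that $E\cap L$ is countable. So $\sigma(L)=0$, and (B4) holds.

For $v\in I^n$ with $n\ge1$, the pieces of $E$ indexed by the extensions of $v$ over $I$ overlap only in null sets. Hence
$$\sigma(K_v)\gtrsim\sum_{j\ge n}2^{j-n}\,2^{-j}(j+1)^{-3/2}\gtrsim2^{-n}n^{-1/2}.$$
The interval $K_{v01}$ lies between $L_{v00}$ and $L_{v1}$, so $\delta_{v,v}(\tau s)\gtrsim4^{-n}/n$. Thus $a_n(\tau s)^2\gtrsim1/n$ for $c>1$. We have $s\in\mathcal F$ but $\tau s\notin\Lambda$.
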